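\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Shifted Products and Nonlinear Rado Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{05D10, 11B75, 11D09, 37B20}
\keywords{partition regularity, Rado conditions, monochromatic sums and
products, quadratic equations, polynomial van der Waerden theorem, affine
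semigroup}

\begin{abstract}
Barrett, Lupini and Moreira found two necessary conditions for a polynomial
equation $P=0$ to be partition regular, and conjectured that they are
sufficient whenever $P(w,\dots,w)$ is a non-zero multiple of $w$. We first
disprove this conjecture, by means of a quadratic equation in three variables.
We then establish it for a class of quadratic equations that their work left
open. The main step is to show that, for polynomials $f_1,\dots,f_k$ without
constant term and any integer $e$, every finite colouring of the positive
integers admits a monochromatic set $\{x,\,x+f_1(y),\dots,x+f_k(y),\,xy+e\}$.
As a consequence we determine all partition regular equations $z=P(x,y)$ in
which $P$ is quadratic and constant on the diagonal.
\end{abstract}

\maketitle

\section{Introduction}

Let $\N$ denote the set of positive integers. An equation
$P(x_1,\dots,x_s)=0$ is called \emph{partition regular} if it has infinitely
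many monochromatic solutions under every finite colouring of $\N$.
Rado~\cite{Rado} proved that a homogeneous linear equation with non-zero
coefficients has this property precisely when some non-empty set of its
coefficients sums to zero. Nonlinear equations are much less well understood.
For instance, the partition regularity of $x^2-y^2=z$ was only proved in 2017,
when Moreira~\cite{Moreira} showed that every finite colouring of $\N$ admits a
monochromatic set
\begin{equation}\label{eq:moreira}
\{x,\ x+f_1(y),\ \dots,\ x+f_k(y),\ xy\},
\end{equation}
for any given $f_1,\dots,f_k\in\Z[t]$ without constant term.

Extending work of Di Nasso and Luperi Baglini~\cite{DNLB}, Barrett, Lupini and
Moreira~\cite{BLM} obtained two general necessary conditions for partition
regularity, the \emph{maximal} and the \emph{minimal Rado condition}. Roughly
speaking, these require a cancellation among the largest monomials of $P$ in
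the real sense and in the $p$-adic sense, respectively. We recall what we need
about them in Section~\ref{sec:counter}. The following converse was proposed
in~\cite[Section~2]{BLM} as a nonlinear form of Rado's theorem.

\begin{conjecture}[Barrett--Lupini--Moreira~\cite{BLM}]\label{conj:BLM}
Let $P\in\Z[x_1,\dots,x_s]$ be such that $P(w,\dots,w)=cw$ for an integer
$c\ne0$, and suppose that $P=0$ has infinitely many solutions in $\N$. If $P$
satisfies the maximal and the minimal Rado condition, then $P=0$ is partition
regular.
\end{conjecture}

Their evidence came from the two families
\begin{equation}\label{eq:families}
x^2-xy+ax+by+cz=0\qquad\text{and}\qquad x^2-y^2+ax+by+cz=0,
\end{equation}
which they settled when $abc=0$ or $a+b+c=0$. For this they
used~\eqref{eq:moreira}, as well as a variant in which $xy$ is replaced by
$xy+x+dy$.

Sums and products have received much attention since then.
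Goswami~\cite{Goswami} proved that the pattern $\{x,y,x(y+1)\}$ is partition
regular, and an infinitary extension of this was given in~\cite{DLMRV}. Richter
and Tsinas~\cite{RT} studied the density regularity of $\{x,x+y,xy\}$, and a
proof of Hindman's conjecture on finite sums and products is given in the
preprint~\cite{OpenAI}. As far as we know, these results decide neither
Conjecture~\ref{conj:BLM} nor an equation such as $x^2-y^2+x-y=2z$.

Our first result is that the conjecture fails, and that it does so already in
degree two.

\begin{theorem}\label{thm:counter}
The polynomial
\[
(x-y)^2-x-y+z
\]
satisfies all the hypotheses of Conjecture~\ref{conj:BLM}, including both Rado
conditions, but the corresponding equation is not partition regular. The same
is true of $x^3-y^3-z$.
\end{theorem}

The proof of Theorem~\ref{thm:counter} is elementary, and most of our work goes
in the positive direction. There we show that the product
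in~\eqref{eq:moreira} may be shifted.

\begin{theorem}\label{thm:pattern}
Let $a\in\Q$ and $e\in\Z$, and let $f_1,\dots,f_k\in\Q[t]$ have no constant
term. For every finite colouring of $\N$ and every $N\in\N$ there exist
$x,y\in\N$ such that
\[
x,\quad x+f_1(y),\quad\dots,\quad x+f_k(y),\quad (x+a)y+e
\]
are integers larger than $N$ that all have the same colour.
\end{theorem}

When $a+e=0$ this is a translate of Moreira's theorem. His argument relies on
the fact that the maps $x\mapsto xy$ are closed under composition, and the maps
$x\mapsto(x+a)y+e$ do not have this property when $a+e\ne0$.
Theorem~\ref{thm:pattern} leads to the following criterion.

\begin{theorem}\label{thm:quadratic}
Let $P\in\Q[x_1,\dots,x_s]$ have degree two, and suppose that $P(w,\dots,w)$ is
equal to a constant $e$. If $s\ge3$, assume also that $P(x_1+w,\dots,x_s+w)$
is not independent of $w$. Then the equation
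\[
z=P(x_1,\dots,x_s)
\]
is partition regular if and only if $e\in\Z$ and $P$ is not bounded above on
$\N^s$.
\end{theorem}

Thus the equations
\[
\binom x2-\binom y2=z\qquad\text{and}\qquad x^2-y^2=z+e\quad(e\in\Z)
\]
are partition regular, and so are both equations in~\eqref{eq:families}
whenever $a+b=0$ and $c\ne0$. By the second example in
Theorem~\ref{thm:counter}, the criterion does not extend to degree three.

We do not obtain a complete classification of the
families~\eqref{eq:families}. Suppose that $abc\ne0$ and $a+b+c\neq0$, and
colour each integer by its residue modulo a large prime $p$ and by its last
non-zero digit in base $p$. The entries of a monochromatic solution are then
divisible by $p$, and the terms of least $p$-adic valuation show that one of
$a+b$, $a+c$ and $b+c$ must vanish. Theorem~\ref{thm:quadratic} settles the
first of these three cases, and we leave the other two undecided.

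\section{Two elementary counterexamples}\label{sec:counter}

We only need a special case of the Rado conditions. A vector
$\mathbf t\in\N^s$ gives the monomial $x_1^{\alpha_1}\cdots x_s^{\alpha_s}$ the
weight $\alpha_1t_1+\dots+\alpha_st_s$. It thereby sorts the monomials of $P$
into blocks of equal weight, which we list in order of increasing weight. Call
an ordered partition of the monomials of $P$ \emph{admissible} if, for every
finite colouring of $\N$ and every $K$, it is induced by infinitely many
monochromatic vectors $\mathbf t$ for which the weights of distinct blocks
differ by at least $K$. Call a block \emph{balanced} if its monomials have the
same degree and their coefficients sum to zero.

Suppose that $P(w,\dots,w)=cw$ with $c\ne0$. Then the maximal Rado condition
holds if some admissible partition has a balanced last block, and the minimal
Rado condition holds if some admissible partition has a balanced first block.
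Indeed, in the terminology of~\cite[Section~2]{BLM}, such a partition gives an
upper (respectively, lower) Rado functional of order $0$, and the polynomial in
$w$ that is required to have a root vanishes identically.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $P:=(x-y)^2-x-y+z$. Then $P(w,w,w)=-w$, and $P(n,n,2n)=0$ for every
$n\in\N$. The vectors $(t,t,t)$ show that
\[
\bigl(\{x,y,z\},\ \{x^2,xy,y^2\}\bigr)
\]
is admissible, and its last block is balanced. Every finite colouring has an
infinite colour class, so the vectors $(t',t,t)$ with $t'\ge3t$ show that
\[
\bigl(\{y,z\},\ \{y^2\},\ \{x\},\ \{xy\},\ \{x^2\}\bigr)
\]
is admissible as well, and here the first block is balanced. Hence $P$
satisfies both Rado conditions.

Now give $n\in\N$ the colour
\[
\bigl(\lfloor\log_{5/4}n\rfloor\bmod5,\ \ \lfloor4\sqrt n\rfloor\bmod4\bigr),
\]
and let $(x,y,z)$ be a monochromatic solution of $(x-y)^2=x+y-z$. By symmetry
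we may take $x\ge y$. Then $z\le2x<(5/4)^4x$. If we had $z\ge5x/4$, then
$\lfloor\log_{5/4}z\rfloor-\lfloor\log_{5/4}x\rfloor$ would lie in
$\{1,2,3,4\}$, so we must have $z<5x/4$. With $d:=x-y$ we have $d^2=2x-d-z$,
and therefore
\[
\tfrac34x-d<d^2<2x.
\]
As $x\to\infty$ this gives
\[
\frac{\sqrt3}{4}-o(1)\le\sqrt x-\sqrt y=\frac{d}{\sqrt x+\sqrt y}
\le\frac{\sqrt2}{2}+o(1).
\]
For large $x$ we get $1\le4\sqrt x-4\sqrt y\le3$, so that $x$ and $y$ have
different colours. Hence $x$ is bounded, and there are only finitely many
monochromatic solutions.

Next let $P:=x^3-y^3-z$, which also satisfies $P(w,w,w)=-w$ and has infinitely
many zeros in $\N^3$. The balanced block $\{x^3,y^3\}$ comes last for the
vectors $(t,t,t)$, and first for the vectors $(t,t,t')$ with $t'\ge4t$. So both
Rado conditions hold. Every solution in $\N$ has $x\ge2$ and $x^2\le z\le x^3$,
whence
\[
\lfloor\log_2\log_2z\rfloor-\lfloor\log_2\log_2x\rfloor\in\{1,2\}.
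\]
If each $n\ge2$ is coloured by $\lfloor\log_2\log_2n\rfloor\bmod3$, there is
therefore no monochromatic solution.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

\subsection{Polynomial progressions}

From now on, a \emph{family} is a finite set $\F\subset\Q[t]$ of polynomials
without constant term which contains the two polynomials $0$ and $t$. We use the
polynomial van der Waerden theorem of Bergelson and Leibman in the following
form.

\begin{lemma}[\cite{BL}]\label{lem:BL}
For every family $\F$ and every finite colouring of $\Z$, there exist $n\in\Z$
and $y\in\N$ such that the numbers $n+f(y)$ with $f\in\F$ are integers of the
same colour.
\end{lemma}

The usual statement has integer coefficients. The version above follows by
applying it to the polynomials $f(Dt)$, where $D$ is a common denominator.

\subsection{A minimal system for the affine semigroup}

Let $\beta\Z$ be the Stone--\v{C}ech compactification of $\Z$;
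see~\cite[Chapter~3]{HS} for the standard facts in this paragraph. For
$a\in\N$ and $b\in\Z$, the map $n\mapsto an+b$ has a unique continuous
extension to $\beta\Z$, which we write as $\xi\mapsto a\xi+b$. It is a
homeomorphism from $\beta\Z$ onto the clopen set $\overline{a\Z+b}$, and these
extensions compose in the same way as the original maps. The set
$\N^*:=\overline{\N}\setminus\N$ is non-empty and compact, and each of the
extensions maps it into itself. Every neighbourhood in $\beta\Z$ of a point of
$\N^*$ contains infinitely many positive integers.

By Zorn's lemma, there is a minimal non-empty closed set $X\subseteq\N^*$ that
is mapped into itself by all the maps $\xi\mapsto a\xi+b$. We fix such a set,
and \emph{open} will mean open in $X$ unless stated otherwise. By minimality,
the orbit
\[
\{a\xi+b:a\in\N,\ b\in\Z\}
\]
of every $\xi\in X$ is dense in $X$.

Affine actions were applied to sums and products by Bergelson and
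Moreira~\cite{BM}. Their topological form, including the use of open and
injective dilations, is due to Moreira~\cite{Moreira}. In our argument it is
essential that $X$ is minimal for the whole semigroup, as this gives the second
part of the next lemma.

\begin{lemma}\label{lem:minimal}
The set $X$ has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $m\in\N$ and $V\subseteq X$ is open, then $mV:=\{m\xi:\xi\in V\}$ is
open.
\item Let $U\subseteq X$ be non-empty and open, and let
$\varepsilon\in\{-1,1\}$. Then there is a finite set $S\subset\N^2$ such that
every $\xi\in X$ satisfies $a\xi+\varepsilon m\in U$ for some $(a,m)\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplication by $m$ is a homeomorphism from $X$ onto $mX$. For (i) it is
therefore enough to prove that $mX$ is equal to the open set
$X\cap\overline{m\Z}$, in which it is clearly contained. Fix $\xi\in X$. The
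orbit of $m\xi$ consists of the points $am\xi+b$ and is dense in $X$. Such a
point lies in $\overline{m\Z}$ only if $m\mid b$, and in that case it equals
$m(a\xi+b/m)\in mX$. So the compact set $mX$ is dense in
$X\cap\overline{m\Z}$, and the two sets coincide.

For (ii), let $\xi\in X$, and let $\xi'\in X$ be a cluster point of the
sequence $(\xi+\varepsilon n)_{n\in\N}$. There are $a\in\N$ and $b\in\Z$ with
$a\xi'+b\in U$. By continuity,
\[
a\xi+\varepsilon(an+\varepsilon b)=a(\xi+\varepsilon n)+b\in U
\]
for infinitely many $n$, and $an+\varepsilon b$ is positive once $n$ is large.
Hence the open sets $\{\xi\in X:a\xi+\varepsilon m\in U\}$ with $(a,m)\in\N^2$
cover $X$, and we may pass to a finite subcover.
\end{proof}

\subsection{Recurrent pairs}

\begin{definition}
Let $U\subseteq X$ be open and let $\F$ be a family. A pair
$(\xi,y)\in X\times\N$ is \emph{$(U,\F)$-recurrent} if $f(y)\in\Z$ and
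$\xi+f(y)\in U$ for all $f\in\F$.
\end{definition}

Since $0\in\F$, the point $\xi$ itself then lies in $U$.

\begin{lemma}\label{lem:recurrent}
For every non-empty open set $U\subseteq X$ and every family $\F$, there exists
a $(U,\F)$-recurrent pair.
\end{lemma}

\begin{proof}
Take $S$ from Lemma~\ref{lem:minimal}(ii) with $\varepsilon=1$, and fix
$\xi_0\in X$. Colour each $n\in\Z$ by a pair $(a,m)\in S$ for which
$a(\xi_0+n)+m\in U$. By Lemma~\ref{lem:BL}, there are $n\in\Z$ and $y\in\N$
such that the numbers $n+f(y)/a$, with $f\in\F$ and $(a,m)\in S$, are integers
of a single colour $(a_0,m_0)$. Put $\xi:=a_0(\xi_0+n)+m_0$. For every $f\in\F$
we then have $f(y)\in\Z$ and
\[
\xi+f(y)=a_0\bigl(\xi_0+n+f(y)/a_0\bigr)+m_0\in U.\qedhere
\]
\end{proof}

\section{Proof of the shifted product theorem}\label{sec:pattern}

We begin with the products $xy\pm1$, to which the general case will be reduced.

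\begin{lemma}\label{lem:unit}
Let $\varepsilon\in\{-1,1\}$, let $\F$ be a family, and let $\chi$ be a finite
colouring of $\N$. Then there exist $x,y\in\N$ such that $xy+\varepsilon$ and
the numbers $x+f(y)$ with $f\in\F$ are positive integers of the same colour.
\end{lemma}

\begin{proof}
Extend $\chi$ arbitrarily to a finite colouring of $\Z$, and then continuously
to $\beta\Z$. For a non-empty open set $V\subseteq X$ and a family
$\F'\supseteq\F$, define
\[
\Gamma(V,\F'):=\bigl\{\chi(y\xi+\varepsilon):(\xi,y)\text{ is
$(V,\F')$-recurrent}\bigr\}.
\]
This is a finite set of colours, and it can only decrease when $V$ is made
smaller or $\F'$ is made larger. Choose a pair $(U,\F_0)$ for which
$\Gamma_0:=\Gamma(U,\F_0)$ has as few elements as possible. Then
\begin{equation}\label{eq:stable}
\Gamma(V,\F')=\Gamma_0\qquad\text{for all non-empty open $V\subseteq U$ and all
families $\F'\supseteq\F_0$.}
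\end{equation}

We claim that there exist $\eta\in X$ and $m\in\N$ with
\begin{equation}\label{eq:eta}
\chi(\eta)\in\Gamma_0\qquad\text{and}\qquad m\eta\in U.
\end{equation}
To see this, let $S$ be the finite set that Lemma~\ref{lem:minimal}(ii)
provides for $U$ and $\varepsilon$, and consider the family
\[
\F_1:=\F_0\cup\bigl\{f(at/m):f\in\F_0,\ (a,m)\in S\bigr\}.
\]
By Lemma~\ref{lem:recurrent}, there is a $(U,\F_1)$-recurrent pair
$(\xi_1,y_1)$. As $t\in\F_0$, the number $ay_1/m$ is a positive integer for
every $(a,m)\in S$, and the pair $(\xi_1,ay_1/m)$ is $(U,\F_0)$-recurrent. We
now apply the defining property of $S$ to the point $y_1\xi_1\in X$. It gives a
pair $(a,m)\in S$ such that $ay_1\xi_1+\varepsilon m\in U$. With this pair, put
\[
\eta:=\frac{ay_1}{m}\,\xi_1+\varepsilon.
\]
Then $\chi(\eta)\in\Gamma_0$ by the definition of $\Gamma_0$, while
$m\eta=ay_1\xi_1+\varepsilon m\in U$. This proves~\eqref{eq:eta}.

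Write $C:=\chi(\eta)$, and define
\[
W:=\{\xi\in X:\chi(\xi)=C\text{ and }m\xi\in U\},\qquad
\F_2:=\F_0\cup\{f(mt),\ mf(mt):f\in\F\}.
\]
The set $W$ is open and contains $\eta$. By Lemma~\ref{lem:minimal}(i), the set
$mW$ is a non-empty open subset of $U$. It follows from~\eqref{eq:stable}
and~\eqref{eq:eta} that $C\in\Gamma(mW,\F_2)$. So there is an
$(mW,\F_2)$-recurrent pair $(\xi_2,y_2)$ with
$\chi(y_2\xi_2+\varepsilon)=C$.

Write $\xi_2=m\xi$ with $\xi\in W$, and put $y:=my_2$. For $f\in\F$, the choice
of $\F_2$ ensures that $f(y)\in\Z$ and that
\[
m\bigl(\xi+f(y)\bigr)=\xi_2+mf(my_2)\in mW.
\]
Multiplication by $m$ is injective, and hence $\xi+f(y)\in W$. Moreover,
$y\xi=y_2\xi_2$. We have thus found $\xi\in X$ and $y\in\N$ with
\begin{equation}\label{eq:final}
\chi\bigl(\xi+f(y)\bigr)=C\quad(f\in\F)\qquad\text{and}\qquad
\chi(y\xi+\varepsilon)=C.
\end{equation}
With $y$ fixed, the conditions~\eqref{eq:final} define a neighbourhood of $\xi$
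in $\beta\Z$. Since $\xi\in\N^*$, they remain true when $\xi$ is replaced by any
one of infinitely many $x\in\N$. A sufficiently large such $x$ has the required
properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pattern}]
Let $\chi$ be the given colouring. Write
\[
a+e=\frac{\varepsilon u}{v}\qquad\text{with }\varepsilon\in\{-1,0,1\}
\text{ and }u,v\in\N.
\]
If $\varepsilon=0$, we take $u=1$ and let $v$ be a common denominator of the
coefficients of the $f_i$. Define
\[
\varphi(n):=\frac uv(n-\varepsilon)+e,\qquad
\F:=\Bigl\{0,\ t,\ \frac vuf_1,\ \dots,\ \frac vuf_k\Bigr\}.
\]
We introduce a second finite colouring of $\N$. Each of the finitely many $n$
with $\varphi(n)\le N$ receives a colour of its own. Every other $n$ is
coloured by its residue modulo $v$, together with $\chi(\varphi(n))$ if
$n\equiv\varepsilon\pmod v$.

There exist $n,y\in\N$ such that $ny+\varepsilon$ and the numbers $n+f(y)$ with
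$f\in\F$ are positive integers of the same colour in the second colouring. For
$\varepsilon=\pm1$ this is Lemma~\ref{lem:unit}. For $\varepsilon=0$ we have
$\F\subset\Z[t]$, and it is Moreira's theorem~\eqref{eq:moreira}. As
$n\ne n+y$, the colour in question is not one of the exceptional ones, so
$\varphi$ exceeds $N$ at all these numbers. Furthermore, the congruences
\[
n\equiv n+y\equiv ny+\varepsilon\pmod v
\]
give $y\equiv0$ and $n\equiv\varepsilon\pmod v$. The images of our numbers
under $\varphi$ are therefore integers of the same $\chi$-colour. Finally, with
$x:=\varphi(n)$ we have $x+a=un/v$, and so
\[
\varphi\Bigl(n+\frac vuf_i(y)\Bigr)=x+f_i(y),\qquad
\varphi(ny+\varepsilon)=(x+a)y+e.\qedhere
\]
\end{proof}

\section{Proof of the quadratic criterion}\label{sec:quadratic}

\begin{proof}[Proof of Theorem~\ref{thm:quadratic}]
We first show that both conditions are necessary. Choose $D\in\N$ so that $DP$
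has integer coefficients, and colour by residues modulo $D$. A monochromatic
solution satisfies
\[
Dz=DP(x_1,\dots,x_s)\equiv DP(x_1,\dots,x_1)=De\pmod D,
\]
which forces $e\in\Z$. Next, if $P\le B$ on $\N^s$, give each positive integer
up to $B$ a colour of its own. Every monochromatic solution then has
$x_1=\dots=x_s=z\le B$, so there are only finitely many.

Conversely, assume that $e\in\Z$ and that $P$ is not bounded above on $\N^s$.
We shall prove that every finite colouring $\chi$ admits monochromatic
solutions whose entries are all arbitrarily large. Write $P=Q+L+e$ with $Q$ a
quadratic form and $L$ a linear form, and put $\one:=(1,\dots,1)$. By
hypothesis $Q(\one)=L(\one)=0$. Hence there is a rational linear form $\ell$,
with $\ell(\one)=0$, such that
\begin{equation}\label{eq:translate}
Q(\mathbf x+w\one)=Q(\mathbf x)+w\,\ell(\mathbf x)
\qquad\text{and}\qquad
P(\mathbf x+w\one)=P(\mathbf x)+w\,\ell(\mathbf x).
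\end{equation}

Suppose first that $\ell\ne0$, and pick $\boldsymbol\lambda\in\Q^s$ with
$\ell(\boldsymbol\lambda)=1$. After replacing $\boldsymbol\lambda$ by
$\boldsymbol\lambda-Q(\boldsymbol\lambda)\one$, we also have
$Q(\boldsymbol\lambda)=0$. Then~\eqref{eq:translate} gives
\[
P(x+\lambda_1y,\dots,x+\lambda_sy)=\bigl(x+L(\boldsymbol\lambda)\bigr)y+e.
\]
The required solutions are now supplied by Theorem~\ref{thm:pattern}, with
$f_i(t)=\lambda_it$ and $a=L(\boldsymbol\lambda)$.

Now suppose that $\ell=0$. Our hypotheses then imply $s=2$, and we can write
\[
P(x_1,x_2)=R(x_2-x_1)+e,\qquad R(t)=\beta t^2+\gamma t,
\]
where $\beta>0$ because $P$ has degree two and is not bounded above. Choose
$D\in\N$ with $D\beta,D\gamma\in\Z$, and put $\psi(n):=R(Dn)+e$. This is an
integer that tends to infinity with $n$. Colour $n\in\N$ by $\chi(\psi(n))$
when $\psi(n)\ge1$, and arbitrarily otherwise. The equation
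\[
n_3=(n_2-n_1)\bigl(\beta D(n_1+n_2)+\gamma\bigr)
\]
falls under the previous case, so it has monochromatic solutions with all
entries arbitrarily large. For such a solution we have
$\psi(n_2)-\psi(n_1)=Dn_3$, and therefore
\[
P\bigl(\psi(n_1),\psi(n_2)\bigr)=R(Dn_3)+e=\psi(n_3).
\]
The three numbers $\psi(n_1),\psi(n_2),\psi(n_3)$ have the same $\chi$-colour,
as required.
\end{proof}

\end{document}
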